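\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Triangulations of $\Sp^3$ that violate the Hirsch bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every simplicial $2$-sphere satisfies the Hirsch bound, and spheres that violate it are known in higher dimensions: Mani and Walkup found one of dimension $11$, and Criado and Santos found one of dimension $8$. In this paper, we show that the bound already fails in dimension $3$. More precisely, there is an $\varepsilon>0$ such that, for all large $n$, some triangulation of $\Sp^3$ with $n$ vertices has diameter at least $(1+\varepsilon)n$.
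\end{abstract}

\section{Introduction}
The diameters of polytopes and simplicial spheres have been studied since the early days of linear programming. How far apart can two facets of a $(d-1)$-sphere with $n$ vertices be? In which dimensions can their distance exceed the Hirsch bound $n-d$?

The bound holds for $2$-spheres \cite{Klee} and for flag spheres \cite{AB}, whereas it fails for $3$-balls \cite{KW}. In 1978, Walkup \cite{Walkup} constructed a $27$-sphere that violates it. Mani and Walkup \cite{MW} lowered the dimension to $11$. Santos \cite{Santos} found the first polytopal counterexample, a $43$-polytope, and Matschke, Santos and Weibel \cite{MSW} found a $20$-polytope. To our knowledge, the lowest dimension reached so far is that of the $8$-spheres of Criado and Santos \cite{CS}. See \cite{CW} for the non-realizability of the underlying complexes and for recent developments in high dimensions.

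Much less is known for $d=4$. Barnette \cite{Barnette} proved an upper bound of about $4n/3$ for $4$-polytopes, and the Hirsch bound has been verified for those with $n\le 12$ \cite{BDHS}. The example of Mani and Walkup is derived from a $3$-sphere that lacks the non-revisiting property, but this derivation raises the dimension.

In this paper, we construct $3$-spheres with $n$ vertices and diameter at least $(1+\varepsilon)n$, see Theorem \ref{thm:main}. Hence the Hirsch bound holds for all simplicial $(d-1)$-spheres if and only if $d\le3$.

Our spheres are built layer by layer. In the simplest pieces, each vertex acquires two new neighbors per layer, and such pieces lead to diameter about $n$. The main ingredient is a piece in which most vertices acquire only $87$ new neighbors in $44$ layers, at the price of some extra edges among the remaining vertices. We arrange the pieces like the games of a tournament, in such a way that the saving exceeds the price.

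Section 2 collects the definitions and tools that we need. In Section 3, we reduce the problem to the existence of one piece that satisfies a numerical inequality. In Section 4, we construct this piece and end with some open problems.

\section{Preliminaries}
All complexes are finite and simplicial. We write $\lk$ for the link and $*$ for the join. Unless another dimension is specified, spheres and balls are $3$-dimensional, and hence PL. Two facets are \emph{adjacent} if they share a ridge, and a \emph{gallery} is a sequence of successively adjacent facets. Distance and \emph{diameter} refer to galleries. A pure complex is \emph{strongly connected} if any two of its facets are joined by a gallery.

\begin{definition}
A \emph{height function of length $L$} is a map $h$ from the facets of a sphere to $\{0,\dots,L\}$ whose values on adjacent facets differ by at most $1$.
\end{definition}

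If $h$ takes the values $0$ and $L$, then the diameter is at least $L$. Every subdivision inherits $h$. To \emph{truncate} $h$ is to replace it by $\min(\max(h-c,0),L')$, where $L'\le L-c$.

The following lemma is part of \cite[Theorem 1.4]{Nevo}.

\begin{lemma}\label{lm:link}
If an edge $xy$ of a sphere satisfies $\lk(x)\cap\lk(y)=\lk(xy)$, then contracting it gives a sphere.
\end{lemma}

A regular bipartite graph is a disjoint union of perfect matchings by K\"onig's theorem. Chetwynd and Hilton \cite{CH} proved the same for regular graphs of even order $n$ and degree at least $6n/7$.

\begin{lemma}\label{lm:match}
Let $n$ be even and large in terms of $d$. If a subgraph $F$ of maximum degree at most $d$ is removed from $K_n$ or $K_{n,n}$, then $n-d-2$ disjoint perfect matchings remain.
\end{lemma}
\begin{proof}
It suffices to extend $F$ to a $(d+1)$-regular spanning subgraph. Add edges as long as the degrees stay at most $d$. Then at most $2d$ vertices have degree less than $d$. Raise their degrees to $d+1$ by joining them to distinct vertices of degree $d$. The number of vertices that still have degree $d$ is even, and in $K_{n,n}$ it is the same on both sides. By the theorems of Dirac and Hall, we can add a perfect matching on them.
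\end{proof}

Finally, we describe how layers are formed. A \emph{plane graph} is a graph drawn in $\Sp^2$ so that all regions are bounded by cycles. Given such a graph $G$, let $\Sigma(G)$ be the $2$-sphere obtained by coning each region from a new vertex, called its \emph{hub}.

\begin{definition}
Let $G_0$, $G_1$ and $G=G_0\cup G_1$ be plane graphs, and suppose that each region of $G_0$ meets each region of $G_1$ in at most one region of $G$. For a region $f$ of $G$, let $s_f$ and $t_f$ be the hubs of the regions of $G_0$ and $G_1$ that contain it. (All hubs are distinct.) The \emph{overlay} of $G_0$ and $G_1$ is the union of the complexes $\partial f*\{s_f,t_f\}$.
\end{definition}

\begin{lemma}\label{lm:overlay}
The overlay and the cones $\alpha*\Sigma(G_0)$ and $\omega*\Sigma(G_1)$ form a sphere.
\end{lemma}
\begin{proof}
Take the suspension of $\Sigma(G)$ with apexes $\alpha$ and $\omega$. Each region of $G_0$ is triangulated by a disk $E\subseteq\Sigma(G)$. Replace the ball $\alpha*E$ by the cone over its boundary, with the hub of that region as apex. Do the same for $\omega$ and $G_1$. The link of the hub of a region $f$ of $G$ is now the suspension of $\partial f$ with apexes $s_f,t_f$. Replace its star by $\partial f*\{s_f,t_f\}$. By assumption, no edge $s_ft_f$ is created twice.
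\end{proof}

We can \emph{stack} the overlays of a sequence $G_0,\dots,G_r$ along the $2$-spheres $\Sigma(G_i)$ and add a cone at each end. Suppose that each vertex and each edge of these graphs occurs for an interval of indices. Then any two overlays meet only inside the $2$-spheres between them, and so the result is a sphere.

\section{Spheres of large diameter from schedules}
From now on, $N$ tends to infinity through a set of primes, which we may thin out finitely many times. \emph{Bounded} means bounded independently of $N$.

\subsection{Gluing spheres}
A \emph{port} is a subcomplex $\Pi*e$ of a sphere, where $\Pi$ is a path and $e$ is an edge. We will glue spheres along ports. (Gluing along whole edge stars is used in \cite{WZ}.) Every facet is a port, and cutting $\Pi$ at a vertex cuts a port in two.

We regard a port as a tetrahedron with one subdivided edge. Any subdivision of the tetrahedron that leaves the two triangles on this edge unchanged induces a subdivision of the port, with the same number of new vertices. In particular, a few interior stellar subdivisions produce a \emph{private port} $\Pi*\{s,t\}$, in which $s$ and $t$ are new vertices adjacent only to $\Pi$ and to other new vertices. The rest of the original port is then a strongly connected union of boundedly many ports.

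\begin{definition}
A \emph{module of length $L$} is a sphere with a height function of length $L$ and the following data.
\begin{enumerate}
\item Two subcomplexes, the \emph{bottom} and the \emph{top}, whose facets have heights $0$ and $L$ respectively. Each is a strongly connected union of boundedly many ports without common facets. The paths of these ports are the \emph{inputs} and the \emph{outputs}, respectively.
\item An edge, the \emph{spine}, that lies in a facet of the bottom and in a facet of the top.
\end{enumerate}
\end{definition}

It is enough to give ports that become strongly connected after boundedly many facets are added. Indeed, a truncation then restores the condition on heights at the cost of $O(1)$ in length. We freely cut inputs and outputs at boundedly many places.

Each of the next two operations adds boundedly many vertices and creates no edge between old vertices, apart from edges at the spines.

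\begin{lemma}\label{lm:parallel}
Two disjoint modules of length $L-O(1)$ can be combined into a module of length $L-O(1)$ that has the inputs and outputs of both.
\end{lemma}
\begin{proof}
Truncate so that the lengths agree. Let $ab$ be the spine of one module. Stellarly subdivide a facet of the bottom and a facet of the top that contain $ab$, using vertices $x$ and $y$. Then subdivide $ab$ by a vertex $c$. Cut the sphere along the cone from $c$ over the cycle $(a,x,b,y)$. This splits $c$ into $c',c''$ and gives a ball whose boundary is an induced octahedron.

Do the same with the other module and identify the two octahedra. The triangles of the octahedron at $x$ join the two bottoms, and those at $y$ join the two tops. Hence the height functions fit together, and $ac'$ is a spine.
\end{proof}

\begin{lemma}\label{lm:series}
Let $\Delta,\Delta'$ be modules of lengths $L,L'$. Suppose that all but boundedly many of their common vertices and edges lie on disjoint paths that are both outputs of $\Delta$ and inputs of $\Delta'$. Then they can be combined into a module of length $L+L'$ with the inputs of $\Delta$ and the outputs of $\Delta'$. It has $|V(\Delta)\cup V(\Delta')|+O(1)$ vertices.
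\end{lemma}
\begin{proof}
Cut the ports of the top of $\Delta$ and of the bottom of $\Delta'$ so that each of these two complexes is connected through triangles that are whole faces of the corresponding tetrahedra. Subdivide boundedly many common edges in $\Delta$, rename boundedly many vertices, and identify the two spines. We may then assume that $\Delta\cap\Delta'$ is a disjoint union of paths $\Pi_1,\dots,\Pi_r$, one of which is the spine, and that each $\Pi_i$ is both an output of $\Delta$ and an input of $\Delta'$.

For each $i$, remove the interior of a private port on $\Pi_i$ from both spheres. Identify the two boundaries, fixing $\Pi_i$ and matching the other two vertices so that the result is orientable. We obtain a simplicial complex homeomorphic to the connected sum of $r-1$ copies of $\Sp^1\times\Sp^2$.

For $2\le i\le r$, choose disjoint closed curves in the former top and bottom such that the $i$-th curve crosses the first and the $i$-th gluing sphere once and misses the others. Integral surgery on these curves cancels all the summands and gives $\Sp^3$. The curves lie in boundedly many tetrahedra and avoid their edges, so the surgery needs boundedly many new vertices. We keep the heights on $\Delta$, add $L$ to the heights on $\Delta'$, and give all new facets height $L$.
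\end{proof}

The next lemma makes all vertices in the link of an edge appear at both ends of a module.

\begin{lemma}\label{lm:shear}
Suppose that a sphere has a height function of length $L$, and let $ab$ be an edge whose link is a cycle $X$ of length $M$. Assume that two consecutive facets around $ab$ have height $0$, and that two consecutive ones have height $L$. Then we can replace $ab$ by a path $Y$ with $M+1$ edges and retriangulate its star, using four more vertices, so that the following hold.
\begin{enumerate}
\item The heights outside the star extend to a height function of length $L$.
\item There are a port of height $0$ and a port of height $L$ whose paths run through $X$ and then through all but three vertices of $Y$.
\item Each of these ports is at bounded distance from a facet containing the last edge of $Y$. It is also at bounded distance from the outer neighbors of the old facets that lay boundedly many steps around $ab$ from the corresponding pair.
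\end{enumerate}
\end{lemma}
\begin{proof}
Write $X=(x_i)_{i\in\Z_M}$ and $Y=(y_0,\dots,y_{M+1})$. Let $\eta(i)$ be the height of $\{x_i,x_{i+1},a,b\}$. Give the facet $F_{i,j}=\{x_i,x_{i+1},y_j,y_{j+1}\}$ the height $\eta(i-j)$. This equals $\eta(i)$ for $j=0$ and $j=M$, so we have a height function.

Say $\eta(0)=\eta(1)=0$. The facets $F_{0,0},F_{1,0},F_{1,1},F_{2,1},\dots,F_{M-2,M-3}$ have height $0$ and form a stacked ball. The cycle
\[Z=(x_0,\dots,x_{M-1},y_{M-2},\dots,y_0)\]
cuts its boundary into disks $E,E'$. Replace the ball by $(c*E)\cup(c'*E')\cup(Z*\{c,c'\})$, where $c,c'$ are new vertices. This contains the first port, which is at bounded distance from the positions of $F_{0,0}$ and $F_{0,M}$. The second port is obtained in the same way.
\end{proof}

\subsection{Games and schedules}
A \emph{block} is a set of $N-O(1)$ vertices that carry distinct numbers from $\{1,\dots,N\}$. Let $v_1,v_2,\dots$ be a path for which a bounded period $\mu$ has been chosen. A \emph{thread} is a subsequence $v_i,v_{i+\mu},v_{i+2\mu},\dots$, with $i\le\mu$, that runs through consecutively numbered vertices of one block.

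\begin{definition}
A graph $\mathcal G$, independent of $N$, is a \emph{game of duration $\theta$} if there is a module of length $\theta N/2-O(1)$ with the following properties.
\begin{enumerate}
\item Up to boundedly many vertices, the module is partitioned into blocks, indexed by the vertices of $\mathcal G$. The spine meets no block.
\item Blocks that are joined by an edge are adjacent in $\mathcal G$. An edge inside a block joins numbers whose difference is bounded.
\item Up to boundedly many vertices, the blocks are partitioned into threads of inputs, and also into threads of outputs.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:edge}
A single edge is a game of duration $1$. To see this, take the join of a cycle $X$ of length $N+1$ with a $3$-cycle $(a,b,c)$. Let the height of a facet be the distance of its edge in $X$ from a fixed edge of $X$. Truncate, and apply Lemma \ref{lm:shear} to $ab$. The two blocks are paths in $X$ and $Y$, and the spine is the last edge of $Y$.
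\end{example}

\begin{lemma}\label{lm:split}
Take the module of a game and a large constant $K$. We can modify it so that all but boundedly many vertices of the blocks lie on disjoint outputs, each of which is a progression of difference $K$ in one block. The edges of these outputs are the only new edges between vertices of blocks. At most $CN/K+O(1)$ vertices are added, where $C$ is independent of $K$. The same holds for inputs.
\end{lemma}
\begin{proof}
Let $\Pi=(v_1,\dots,v_r)$ be an output of period $\mu$ that carries some of the chosen threads. After discarding boundedly many vertices, write it line by line in an array with $\mu K$ columns. Using new vertices $\infty,o,o',z,z'$, define three plane graphs.
\begin{itemize}
\item $G_0$ is the cycle $(\infty,v_1,\dots,v_r)$.
\item $G_1$ consists of the path $o,\infty,o'$ and the lines of the array, each extended to a path from $o$ to $o'$.
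\item $G_2$ consists of the path $z,\infty,z'$ and the columns that lie in chosen threads, each extended to a path from $z$ to $z'$.
\end{itemize}
Each region of $G_1$ is cut in two by one edge of the cycle $G_0$, and it meets each region of $G_2$ once. So we can stack the two overlays to form a sphere, with apexes $\alpha$ and $\omega$. It has at most $r/K+O(1)$ vertices outside $\Pi$.

Remove from this sphere the port $\Pi*\{\alpha,s\}$, where $s$ is a hub of $G_0$. Substitute the remaining ball for a private port on $\Pi$ in the module, and give its facets the maximal height. Since $K$ is large, the edges of the columns are new. Add the star of $\infty$ and the cone $\omega*\Sigma(G_2)$ to the top. Both are unions of boundedly many ports, and the top remains strongly connected. The columns are now outputs. Repeat this for every $\Pi$.
\end{proof}

A \emph{schedule} is built from games, whose vertices are assigned to distinct \emph{players}, by two operations. We may run two schedules of equal duration on disjoint sets of players at the same time, and we may run one schedule after another. Two players \emph{meet} in a game if they are adjacent in it. We require that each player is active during one interval of time, and that no two players meet twice.

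\begin{proposition}\label{prop:criterion}
If some schedule with $n$ players has duration $R>2n$, then there is a $3$-sphere whose diameter exceeds its number of vertices.
\end{proposition}
\begin{proof}
Fix a large $K$. In each game, apply Lemma \ref{lm:split} to the inputs with difference $K$ and to the outputs with difference $K^3$. Give each player a copy of $\Z_N$. In the $j$-th game of this player, identify the vertex numbered $i$ in its block with $K^{2j}i\in\Z_N$.

In that game, the edges inside this copy of $\Z_N$ have differences $cK^{2j}$ with $0<c<K$, together with $K^{2j+1}$ on the inputs and $K^{2j+3}$ on the outputs. Hence, for large $N$, two games of a player have common edges only if they are consecutive. In that case the outputs of the first and the inputs of the second agree, up to boundedly many edges, with the same Hamiltonian cycle of $\Z_N$. No edge between different players occurs in two games.

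We may therefore combine all the modules by Lemmas \ref{lm:parallel} and \ref{lm:series}. The resulting sphere has diameter at least $RN/2-O(1)$ and at most $nN+C'N/K+O(1)$ vertices, where $C'$ is independent of $K$. Choose $K$ and then $N$ large.
\end{proof}

\subsection{Constructing a long schedule}
Suppose that the vertex set of a game is partitioned as $U\cup S$. Let $e_U$, $e_S$ and $e_{US}$ be the numbers of edges inside $U$, inside $S$, and between $U$ and $S$. We call a game of integer duration $\theta$ \emph{profitable} if it has a partition with
\begin{equation}\label{eq:profit}
2e_U+e_{US}+e_S<\theta(|U|-|S|).
\end{equation}

The schedule below starts from the layering of pairs by their sums, which is familiar from abstract versions of the diameter problem; see \cite[Section 3]{survey}. Layers made of disjoint coverings were used in \cite{EHRR}.

\begin{proposition}\label{prop:schedule}
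If a profitable game exists, then there is a schedule whose duration is more than twice its number of players.
\end{proposition}
\begin{proof}
Let $\mathcal G$ be profitable, let $k$ be large, and put $\Theta=\theta|U|$ and $\tau=k\Theta$. An \emph{ordinary game} is the game of Example \ref{ex:edge}.

\smallskip
\noindent\textbf{Step 1:} We first allow repeated meetings. We also allow a player to play an ordinary game against itself, which counts as one meeting.

A \emph{team} is a set of $|U|$ players. Two teams, possibly equal, play each other by having corresponding members play ordinary games. In a \emph{session} in which team $Y$ coaches team $X$, the game $\mathcal G$ is played $|U|$ times in succession. We place $U$ on $X$ and $S$ inside $Y$, and rotate both placements cyclically. The other members of $Y$ continue their ordinary games, and a player whose opponent has been taken plays itself.

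A session has duration $\Theta$. In it, each member of $X$ has $2e_U$ meetings within $X$ and $e_{US}$ meetings with $Y$. Each member of $Y$ misses $\theta|S|$ ordinary games, and has instead $e_{US}$ meetings with $X$ and $2e_S$ meetings within $Y$.

A \emph{cohort} $A$ consists of teams $A_1,\dots,A_k$. The schedule is periodic. One period involves four cohorts $A,B,C,D$, and $D$ serves as $A$ in the next period. The teams with index $i$ go through the six stages
\[AA,\qquad AB,\qquad AC\text{ and }BB,\qquad AD\text{ and }BC,\qquad BD\text{ and }CC,\qquad CD.\]
Here $AB$ means that $A_i$ plays $B_i$, and so on. Each stage has duration $k\tau$, and the stages for index $i$ are delayed by $i\tau$. Every player is active during an interval.

We make three changes.
\begin{itemize}
\item For $i<k$, team $C_{i+1}$ coaches $D_i$ in $k$ sessions during the last $\tau$ units of its activity. (Team $D_i$ would otherwise play itself.)
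\item For $i>1$, team $B_{i-1}$ coaches $A_i$ in $k$ sessions during the first $\tau$ units of its activity.
\item At the moment when index $k$ enters the stage $AA$, we insert further sessions one after another. Each of $A_1$ and $A_k$ is coached $2\Theta$ times by each of $A_2,\dots,A_{k-1}$, while the other teams play themselves.
\end{itemize}

Let $t_1$ be the duration of the stage $AA$ with this insertion. The first two changes save each of $A_2,\dots,A_{k-1}$ at least $2k(\Theta-2e_U-\theta|S|)$ meetings per player within $A$. They save $A_1$ and $A_k$ at most $k\Theta$ fewer. Since $2e_U+e_{US}\le\Theta-1$, the third change saves these two teams another $2\Theta(k-2)\ge k\Theta$. It costs each other team at most $c=4\Theta(e_{US}+2e_S)$, which is independent of $k$. So the number of meetings of each type, per player, is at most
\[
\begin{array}{ll}
t_1-2k(\Theta-2e_U-\theta|S|)+c&\text{for }AA,\\
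k\tau+ke_{US}&\text{for }AB\text{ and }CD,\\
k\tau+2ke_S&\text{for }BB\text{ and }CC,\\
k\tau&\text{for }AC,\ AD,\ BC\text{ and }BD.
\end{array}
\]

\smallskip
\noindent\textbf{Step 2:} We remove the repetitions. Replace each player $P$ by players $(P,\gamma)$ with $\gamma\in\Z_2^q$. For each game on players $P_1,\dots,P_r$, choose $\gamma_1,\dots,\gamma_r$ at random, and play it on the players $(P_i,\gamma+\gamma_i)$ for all $\gamma$ simultaneously. For each game of $P$ against itself, choose $\gamma_0\ne0$ at random and pair $(P,\gamma)$ with $(P,\gamma+\gamma_0)$. Use the same choices in every period.

For large $q$, with positive probability no two players meet twice. The bounds of Step 1 are unchanged, while the size $n$ of a cohort is even and as large as we wish.

\smallskip
\noindent\textbf{Step 3:} We use up the remaining pairs. When index $k$ enters a stage, all indices are in that stage. At this moment we insert perfect matchings of ordinary games, supplied by Lemma \ref{lm:match}. The six stages can thus be extended to the durations $n-2$ plus
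\[2k(\Theta-2e_U-\theta|S|)-c,\quad -ke_{US},\quad -2ke_S,\quad 0,\quad -2ke_S,\quad -ke_{US},\]
respectively. This leaves $2ke_S$ unused matchings of type $AC$, and as many of type $BD$. We play them together in the fourth stage, when all four cohorts are active. One period now has duration
\[6n-12-c+2k\big(\theta(|U|-|S|)-2e_U-e_{US}-e_S\big).\]
By \eqref{eq:profit}, this exceeds $6n$ for large $k$. Since $r$ consecutive periods involve at most $3nr+4n$ players, the claim follows by taking $r$ large.
\end{proof}

\section{A non-Hirsch triangulation of $\Sp^3$}
It remains to construct a profitable game. A facet of an overlay has a triangle in both $\Sigma(G_0)$ and $\Sigma(G_1)$ only if it contains a common edge of $G_0$ and $G_1$. We begin with an operation that removes such facets.

\begin{definition}
Let $v_1,v_2,v_3,v_4$ be a path in $G_0\cap G_1$. Suppose that $v_2$ and $v_3$ have degree two in $G_0\cup G_1$, and that $v_1v_3$ and $v_2v_4$ are not edges. The overlay contains the joins of this path with two edges $st$ and $s't'$, where $s,s'$ are hubs of $G_0$. To \emph{twist} the path, replace these six facets by
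\[
\begin{array}{llll}
sv_1v_2v_3,& s'v_2v_3v_4,& stv_3v_4,& s't'v_1v_2,\\
tv_2v_3v_4,& t'v_1v_2v_3,& stv_1v_3,& s't'v_2v_4,
\end{array}
\]
and replace the path in $G_1$ by $v_1,v_3,v_2,v_4$.
\end{definition}

\begin{lemma}\label{lm:twist}
Lemma \ref{lm:overlay} remains true after a twist. None of the eight new facets has a triangle in both $\Sigma(G_0)$ and $\Sigma(G_1)$.
\end{lemma}
\begin{proof}
Before the twist, the sphere contains the join of the path with the hexagon $(\alpha,s,t,\omega,t',s')$, which is a ball. Take its six facets that contain $\alpha$, and add the eight new facets in the order listed. Each is attached along one or two triangles. Then add the cone from $\omega$ over the disk formed by the joins of $t$ and $t'$ with the new path. We obtain a ball with the same boundary as before.

The triangles of $\Sigma(G_0)$ lie in the first four facets, and those of $\Sigma(G_1)$ lie in the last four.
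\end{proof}

Twisted overlays can be stacked under the same condition as before, because each of the triangles $v_1v_2v_3$ and $v_2v_3v_4$ contains an edge that disappears and an edge that is new.

\subsection{Main construction}
Fix integers $m,g,g'$, to be chosen large in this order, and put $T=gN$ and $p=g'N$.

We use $2m+2$ \emph{classes} of vertices. At each time $t\in\Z$, every class has one vertex in each \emph{column} $j\in\Z$. Two classes are called $X$ and $X'$, and their vertices in column $j$ are denoted by $x_j$ and $x'_j$. The other classes form $m$ \emph{couples}, numbered $1,\dots,m$ from the bottom up. At each time, one class of a couple is \emph{lower} and the other is \emph{upper}.

At time $t$, put $\delta=(-1)^t$. For each $\ell\equiv t\pmod 2$ with $0\le\ell\le m$, the couples $\ell$ and $\ell+1$ form a \emph{group}; for $\ell=0$ or $\ell=m$, the group has only one couple. Let $a_j,b_j,c_j,d_j$, or just $a_j,b_j$, be its vertices in column $j$ from the bottom up. The \emph{row} of the group is the infinite path
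\[\dots,a_j,c_j,b_j,d_j,a_{j+\delta},c_{j+\delta},\dots\qquad\text{or}\qquad\dots,a_j,b_j,a_{j+\delta},b_{j+\delta},\dots\]
Let $\rho_\ell\in\{0,1\}$ be the parity of $\lfloor\ell/2\rfloor$. Between times $t$ and $t+1$, each upper class of this group moves $\rho_\ell$ columns to the right and becomes lower. Each lower class moves $\rho_\ell-\delta$ columns to the right and becomes upper. Thus the group has the vertices $b_j,a_{j+\delta},d_j,c_{j+\delta}$ in column $j+\rho_\ell$ at time $t+1$. The classes $X$ and $X'$ move $4$ columns to the right.

\begin{definition}
Let $J_t=\{1-5t,\dots,p+5t\}$, and let $o,o'$ and $z_t$ be further vertices. We call $o$ and $o'$ the \emph{poles}.
\begin{enumerate}
\item The plane graph $V_t$ contains the path $o,z_t,o'$ and the path
\[o,\dots,x'_j,x_j,x'_{j+1},x_{j+1},\dots,o'\qquad(j\in J_t).\]
For each $j\in J_t$, it also contains the path from $z_t$ to $x'_j$ through the $2m$ vertices of the couples in column $j$, from the bottom up.
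\item The plane graph $H_t$ consists of the same two paths from $o$ to $o'$, and of one path between them for each group, in order. This path is the part of the row in the columns of $J_t$, extended by one more vertex of the row at each end and joined to the poles.
\item The plane graph $H'_t$ has the same form. It uses the first two paths of $V_{t+1}$, and the parts of the rows of time $t$ that lie in the columns of $J_{t+1}$ at time $t+1$.
\end{enumerate}
\end{definition}

For $0\le t<T$, \emph{phase $t$} leads from $\Sigma(H'_{t-1})$ to $\Sigma(H'_t)$ in four steps.

\smallskip
\noindent\textbf{Step 1:} Pass from $H'_{t-1}$ to $V_t$ by a twisted overlay. In the notation of time $t-1$, draw the paths $b_j,d_j,a_{j+\delta},c_{j+\delta}$ vertically in their new columns, and twist all of them. In a group with one couple, draw the edges $b_ja_{j+\delta}$ vertically.

\smallskip
\noindent\textbf{Step 2:} Pass from $V_t$ to $H_t$ by a twisted overlay, in which the paths $a_j,b_j,c_j,d_j$ of time $t$ are twisted.

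\smallskip
In both drawings, the region between the two common paths from $o$ to $o'$ that contains no column is a region of both graphs. Each row crosses each other region of $V_t$ exactly once. Hence the overlays are defined.

\smallskip
\noindent\textbf{Step 3:} Give the vertices of couple $\ell$ the \emph{level} $\ell$. Give $z_t$ level $0$, and give $X$ and $X'$ level $m+1$. Call a region $f$ of $H_t$ \emph{extreme} if it has a vertex of level at most $5$ or at least $m-4$. Replace the hub of each extreme region four times. Here a hub $s$ is replaced by a new hub $s'$ by inserting $\partial f*\{s,s'\}$.

\smallskip
\noindent\textbf{Step 4:} Pass from $H_t$ to $H'_t$ by exactly $40$ overlays. In one of them, the path $o,z_t,o'$ is replaced by $o,z_{t+1},o'$. Each other path has to gain at most $38$ vertices. We add them one at a time, replacing an edge from a pole to $v$ by a path from that pole to $v$ through the next vertex of the row. The small region between the old and the new path lies in an old region on one side of the path and in a new region on the other side. So these overlays are defined too. We make all choices depend only on the parity of $t$.

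\smallskip
Stack the $T$ phases, and add the cones $\alpha*\Sigma(H'_{-1})$ and $\omega*\Sigma(H'_{T-1})$. Finally, for each $t$ and each region of $V_t$ between two columns $j$ and $j+1$, contract the edge from its hub to $x_j$. Denote the result by $\Gamma$.

\begin{lemma}\label{lm:sphere}
The complex $\Gamma$ is a sphere.
\end{lemma}
\begin{proof}
We check that no edge of the graphs is created twice.
\begin{itemize}
\item For each time $t$, there is one matching between the two classes of a couple, and it joins vertices in the same column. One of these classes gains one column on the other in every unit of time.
\item For each $t\equiv\ell\pmod2$, there is one matching between each class of couple $\ell$ and each class of couple $\ell+1$. These are $b_jc_j$, $a_jc_j$, $b_jd_j$ and $d_ja_{j+\delta}$. In two units of time, the classes of couple $\ell$ move by $\rho_{\ell-1}+\rho_\ell\pm1$. As $\rho_{\ell+1}-\rho_{\ell-1}=\pm1$, the relative displacement is $\pm1$ or $\pm3$.
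\item The classes $X$ and $X'$ gain at least two columns on every other class in each unit of time. The edges between $X$ and $X'$ are never removed.
\item A vertex is joined to a pole only in the first few graphs that contain it.
\end{itemize}
Hence we have a sphere before the contractions.

Let $y$ be the hub that is to be contracted to $x_j$. Its other neighbors are $z_t$, $x'_j$, $x'_{j+1}$, the vertices of the couples in columns $j$ and $j+1$, and hubs of $H'_{t-1}$ and $H_t$. Because of the speed of $X$, no contraction in another phase joins the vertex $x_j$ to $z_t$, to these vertices of the couples, or to these hubs. So the only common neighbors of $y$ and $x_j$ are $x'_j$, $x'_{j+1}$, one hub $s$ of $H'_{t-1}$ and one hub $s'$ of $H_t$. They induce the cycle $(x'_j,s,x'_{j+1},s')=\lk(x_jy)$, and Lemma \ref{lm:link} applies.
\end{proof}

\begin{lemma}\label{lm:44}
A gallery in $\Gamma$ that crosses a phase and avoids the facets containing a pole has at least $44$ facets in that phase.
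\end{lemma}
\begin{proof}
Each overlay in Step 4 contributes a facet. We show that Steps 1--3 contribute four.

Work in the sphere before the contractions. The gallery lifts to it if we insert facets that vanish in $\Gamma$. Take a part of the lifted gallery that lies in Steps 1--3 and crosses them. If it ends at an extreme region, then it passes through all four replacements in Step 3, and we are done.

Otherwise its last facet has a vertex of level between $6$ and $m-5$. Call a facet in Step 1 or 2 \emph{exceptional} if it lies over a common edge of the two graphs that is not in a twisted path. Such an edge has level $1$, $m$ or $m+1$. All vanishing facets are exceptional.

Each facet of our gallery has at most two hubs, and the levels of its other vertices differ by at most one. In particular, adjacent facets share a vertex that is not a hub. It follows that none of the last four facets is exceptional. If there were fewer than four facets in all, then one of the two overlays would be crossed in a single facet that is not exceptional. This is impossible by Lemma \ref{lm:twist}.
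\end{proof}

\subsection{Removing the poles}
The vertices of the classes that lie in $J_0$ at time $0$ are called \emph{permanent}. They appear in both $H'_{-1}$ and $H'_{T-1}$. Every other vertex of $\Gamma$, apart from the poles, is adjacent to a pole. We now refill the stars of the poles. This removes the shortcuts through them and prepares for Lemma \ref{lm:shear}.

\begin{lemma}\label{lm:poles}
The stars of the poles can be replaced by balls with the same boundaries so that the following hold.
\begin{enumerate}
\item A gallery from a remaining facet of the initial cone to a remaining facet of the final cone has at least $44T$ facets.
\item Each ball has an interior edge such that, up to boundedly many vertices, the links of these two edges partition the vertices that are not permanent.
\item Apart from boundedly many facets, the balls repeat every $\pi$ phases, where $\pi$ is even. The two links consist of two periodic paths each and boundedly many further vertices. The number $\pi$ and the size of one period depend only on $m$.
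\end{enumerate}
\end{lemma}
\begin{proof}
We treat $o$; the pole $o'$ is treated in the same way. The cycles $\lk(o)\cap\Sigma(H'_t)$ are disjoint. They cut $\lk(o)$ into two disks and $T$ annuli of bounded size, and the annuli repeat with period two. Order the triangles of $\lk(o)$ periodically, phase by phase, so that every proper initial segment forms a disk.

Remove the open star of $o$, which leaves a ball. We enlarge this ball by attaching cones along disks in its boundary. To \emph{cover} a disk along a path that cuts it in two is to attach a cone with a new apex over each half.

Start by attaching a cone with apex $a$ over the first triangle, and a cone with apex $b$ over one of the new triangles. Cover the resulting disk along a path $w,a,b,w'$. From now on, the new part of the boundary is a disk $E$, made of the stars in $E$ of the two latest apexes $c,c'$. Both stars contain the edge $ab$, whose ends are interior to $E$. We use two kinds of moves.
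\begin{enumerate}
\item[(a)] Possibly add the next triangle of $\lk(o)$ to $E$. Choose distinct boundary vertices $w,w'$ of $E$, adjacent to $c,c'$ respectively, and cover $E$ along $w,c,a,b,c',w'$. Such vertices exist because at most one old boundary vertex becomes interior.
\item[(b)] To \emph{capture} a boundary vertex $v$, say one adjacent to $c$, make move (a) with $w=v$ and with no new triangle. Let $d,d'$ be the new apexes. Attach the facets $\{d,v,c,a\}$ and $\{d,v,a,b\}$, which creates the edges $va$ and $vb$. Then cover the resulting disk along $v,a,b,d',w'$.
\end{enumerate}
All apexes and all captured vertices lie in the link of $ab$.

Assign each vertex of $\Gamma$ that is neither permanent nor a pole to one adjacent pole. Capture the vertices assigned to $o$ when they first appear on the boundary of $E$, except for those of the first triangle. After each triangle, make $88$ moves of type (a) that add no triangle. When one triangle is left, finish with a cone over the whole boundary. There are finitely many possible states at the start of a phase, so a fixed rule for the choices makes the process eventually periodic. This proves (2) and (3).

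Each move covers all of $E$. Hence adjacent facets in the new ball come from equal or consecutive moves. Assign the initial and final cones to phases $-1$ and $T$. Split a shortest gallery as in (1) into pieces that lie in one new ball or outside both. A piece in a new ball enters and leaves through distinct triangles. If their phases differ by $r$, then it has at least $88\max(1,r)\ge44(r+1)$ facets. By Lemma \ref{lm:44}, an outside piece that changes the phase by $r$ has at least $44(r-1)$ facets. There is at most one more outside piece than there are inside pieces, and (1) follows.
\end{proof}

\subsection{Counting the edges}

\begin{proposition}\label{prop:game}
A profitable game exists.
\end{proposition}
\begin{proof}
Take the sphere of Lemma \ref{lm:poles}. Each path of $H'_{-1}$ between the poles, other than the one through $z_0$, gives a port in the initial cone when its ends are deleted. In the same way, $H'_{T-1}$ gives ports in the final cone. Let the height be the distance from the initial ports, truncated to length $44T-O(1)$.

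The facets from the first moves in each new ball are at bounded distance from all initial ports, and those from the last moves are at bounded distance from all final ports. So we may apply Lemma \ref{lm:shear} to the two edges in Lemma \ref{lm:poles}(2). Together with the four ports that it provides, we obtain a module of length $44T-O(1)$.

Next we form the blocks. Assume that $\pi$ divides $g$ and that $2520$ divides $g'$. Split the permanent vertices of each class according to their initial column modulo $2520$, and cut each part into blocks. Split the vertices of the two links according to their position in the period of $\pi$ phases, and cut each part into $g/\pi$ blocks. Cut the two new paths from Lemma \ref{lm:shear} into blocks as well.

After boundedly many cuts, every block is a union of threads of inputs and also of outputs. For the permanent vertices we use the ports in the two cones, and for all others the ports from Lemma \ref{lm:shear}. Vertices of one class are never adjacent, and two hubs, apexes or vertices $z_t$ are adjacent only if they belong to nearby phases. So the edges inside blocks have bounded differences. After thinning out the values of $N$, we have a game of duration $\theta=88g$.

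Let $U$ consist of the permanent blocks of the couples, and let $S$ consist of all other blocks. In the rest of the proof, the constants in $O(\cdot)$ are absolute, and those in $O_m(\cdot)$ depend only on $m$. There are $O_m(g)$ blocks that are not permanent, so
\[|U|=2mg',\qquad |S|=2g'+O_m(g).\]
Only $O(mg)$ permanent blocks, namely those within $O(T)$ columns of an end of $J_0$, are adjacent to vertices of the classes that are not permanent. The resulting edges of the game, and all edges between blocks that are not permanent, number $O_m(g^2)$. We count the other edges.

Consider a block in $U$ that does not lie on any extreme region. In each phase, each of its vertices acquires the following new neighbors:
\begin{itemize}
\item three vertices of the couples;
\item two vertices of $X$, which are the contracted hubs of $V_t$;
\item two hubs in each of the other $41$ graphs.
\end{itemize}
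Each hub of the last kind is adjacent to the whole class, and so are the other hubs in its block. These hubs therefore account for $82g$ blocks.

The first two kinds come from ten matchings that recur every two phases. Each time, such a matching is shifted by a fixed number $\lambda$ of initial columns, where $1\le|\lambda|\le9$. In particular, $\lambda$ divides $2520$. The neighbors that it gives to our block lie in $2520/|\lambda|$ residue classes. In each of them they lie in a run of $N+|\lambda|T/5040+O(1)$ consecutive vertices. So they meet at most $g/2+O(1)$ blocks.

Hence our block has degree at most $87g+O(1)$. The remaining $O(g')$ blocks of $U$ have degree $O(g)$. Thus
\[2e_U+e_{US}\le174\,mgg'+O(mg'+gg')+O_m(g^2).\]

In each phase, a permanent vertex of $X$ becomes adjacent to hubs of $H'_{t-1}$ and $H_t$, of which there are $m+O(1)$ in total. It has $O(1)$ other new neighbors outside the couples. A permanent vertex of $X'$ has $O(1)$ new neighbors per phase. So
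\[e_S\le mgg'+O(gg')+O_m(g^2).\]
On the other hand,
\[\theta(|U|-|S|)\ge176\,mgg'-O(gg')-O_m(g^2).\]
Since $174+1<176$, the inequality \eqref{eq:profit} holds when $m$, then $g$, and then $g'$ are chosen large enough.
\end{proof}

\begin{theorem}\label{thm:main}
There is an $\varepsilon>0$ such that, for every $d\ge4$ and all sufficiently large $n$, some simplicial $(d-1)$-sphere with $n$ vertices has diameter at least $(1+\varepsilon)n$. In particular, the Hirsch bound fails for simplicial $3$-spheres.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:game}, \ref{prop:schedule} and \ref{prop:criterion}, there is a $3$-sphere with $n_0$ vertices and two facets at distance at least $n_0+1$. Form a chain of $r$ copies by connected sums along these facets. It has $r(n_0-4)+4$ vertices and diameter at least $rn_0$. Stellar subdivisions do not decrease the diameter, and they give all intermediate numbers of vertices. This proves the case $d=4$ for any $\varepsilon<4/(n_0-4)$. A suspension adds two vertices and increases both the dimension and the diameter by one, which gives the other cases.
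\end{proof}

\begin{remark}
The value of $\varepsilon$ obtained in this way is very small, and we have not tried to optimize it. We do not know whether our spheres are shellable or polytopal. In particular, Theorem \ref{thm:main} does not decide the Hirsch conjecture for $4$-polytopes.
\end{remark}

\begin{problem}
Find a small, or a shellable, $3$-sphere that violates the Hirsch bound.
\end{problem}

\begin{problem}
Determine the supremum of the ratio between the diameter and the number of vertices of a simplicial $3$-sphere.
\end{problem}

\begin{thebibliography}{99}
\bibitem{AB} K. Adiprasito and B. Benedetti, The Hirsch conjecture holds for normal flag complexes, \emph{Math. Oper. Res.} 39 (2014), 1340--1348.
\bibitem{Barnette} D. Barnette, An upper bound for the diameter of a polytope, \emph{Discrete Math.} 10 (1974), 9--13.
\bibitem{BDHS} D. Bremner, A. Deza, W. Hua and L. Schewe, More bounds on the diameters of convex polytopes, \emph{Optim. Methods Softw.} 28 (2013), 442--450.
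\bibitem{CW} Y. Chen and A. Wiebe, Non-realizability of 4091 topological prismatoids, arXiv:2611.38348.
\bibitem{CH} A. G. Chetwynd and A. J. W. Hilton, Regular graphs of high degree are 1-factorizable, \emph{Proc. London Math. Soc.} 50 (1985), 193--206.
\bibitem{CS} F. Criado and F. Santos, Topological prismatoids and small simplicial spheres of large diameter, \emph{Exp. Math.} 31 (2022), 461--473.
\bibitem{EHRR} F. Eisenbrand, N. H\"ahnle, A. Razborov and T. Rothvo\ss, Diameter of polyhedra: limits of abstraction, \emph{Math. Oper. Res.} 35 (2010), 786--794.
\bibitem{Klee} V. Klee, Diameters of polyhedral graphs, \emph{Canad. J. Math.} 16 (1964), 602--614.
\bibitem{KW} V. Klee and D. W. Walkup, The $d$-step conjecture for polyhedra of dimension $d<6$, \emph{Acta Math.} 117 (1967), 53--78.
\bibitem{MW} P. Mani and D. W. Walkup, A 3-sphere counterexample to the $W_v$-path conjecture, \emph{Math. Oper. Res.} 5 (1980), 595--598.
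\bibitem{MSW} B. Matschke, F. Santos and C. Weibel, The width of five-dimensional prismatoids, \emph{Proc. London Math. Soc.} 110 (2015), 647--672.
\bibitem{Nevo} E. Nevo, Higher minors and Van Kampen's obstruction, \emph{Math. Scand.} 101 (2007), 161--176.
\bibitem{Santos} F. Santos, A counterexample to the Hirsch conjecture, \emph{Ann. of Math.} 176 (2012), 383--412.
\bibitem{survey} F. Santos, Recent progress on the combinatorial diameter of polytopes and simplicial complexes, \emph{TOP} 21 (2013), 426--460.
\bibitem{Walkup} D. W. Walkup, The Hirsch conjecture fails for triangulated 27-spheres, \emph{Math. Oper. Res.} 3 (1978), 224--230.
\bibitem{WZ} A. Wang and H. Zheng, Centrally symmetric and balanced triangulations of $\Sp^2\times\Sp^{d-3}$ with few vertices, arXiv:1811.08505.
\end{thebibliography}

\end{document}
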